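\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,enumitem,mathtools,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the vanishing range of the $\ell^{q,p}$ cohomology of Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vanishing of the $\ell^{q,p}$ cohomology of a Carnot group is not determined by the gap $\frac1p-\frac1q$. This happens in degree $3$ for every free two-step group of rank at least $3$. In rank $3$ we compute the exact vanishing range for $p\geq 6/5$. It is not convex, and it is governed by Fourier restriction to a quadric cone. On the same group, the $L^p$ Hodge decomposition fails for every $p\neq2$.
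\end{abstract}

\maketitle

\section{Introduction}

\subsection{$\ell^{q,p}$ cohomology}

Let $G$ be a simply connected nilpotent Lie group. Replace it with a quasiisometric, uniformly acyclic simplicial complex of bounded geometry. For $p\leq q$, the space $\ell^{q,p}H^k(G)$ consists of the $\ell^p$ cocycles of degree $k$, modulo those having a primitive in $\ell^q$. We call \emph{vanishing range} the set of points $(\frac1p,\frac1q)$ where this space is zero. It is a quasiisometry invariant, which records the global Poincar\'e inequalities satisfied by $k$-forms. Throughout, $1<p\leq q<\infty$ and
\[
\gamma=\frac1p-\frac1q .
\]

\subsection{Carnot groups}

Let $G$ be a Carnot group of homogeneous dimension $Q$. Write $w_{min}(k)$ and $w_{max}(k)$ for the extreme weights of the dilations on $H^k(\mathfrak g)$. Pansu and Rumin \cite[Theorem 1.1]{PR} proved that
\begin{equation}\label{eq:PR}
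\begin{aligned}
Q\gamma\geq w_{max}(k)-w_{min}(k-1)&\implies \ell^{q,p}H^k(G)=0,\\
Q\gamma<\max\{1,w_{min}(k)-w_{max}(k-1)\}&\implies \ell^{q,p}H^k(G)\neq0 .
\end{aligned}
\end{equation}
An interval of gaps stays undecided as soon as one of the two cohomology spaces has several weights. They noticed on the Engel group that a change of grading can shorten it. Tripaldi \cite{Tr} and Hakavuori, Kivioja, Moisala and Tripaldi \cite{HKMT} developed this idea and optimized over gradings. Baldi and Rosa \cite{BR} recently obtained sharp inequalities on the Cartan group, whose cohomology has a single weight in each degree.

All these results are conditions on $\gamma$ alone. They suggest that there is a critical gap, to be found in the Lie algebra. We prove that in general there is none.

\subsection{Main results}

Let $F_n$ be the free two-step Carnot group on $n$ generators, for which $Q=n^2$. The group $F_3$ has dimension $6$, and the weights of its cohomology are as follows.
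\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
degree & 0&1&2&3&4&5&6\\ \hline
weights & 0&1&3&4, 5&6&8&9\\ \hline
\end{tabular}
\end{center}
Thus \eqref{eq:PR} settles all degrees except $3$ and $4$, where it leaves open $\frac19\leq\gamma<\frac29$. Set
\[
\gamma_0(p)=
\begin{cases}
\frac16 &\text{if } p\leq2,\\[1mm]
\frac19\bigl(4-\frac5p\bigr) &\text{if } 2\leq p\leq\frac52,\\[1mm]
\frac29 &\text{if } p\geq\frac52 .
\end{cases}
\]

\begin{thm}\label{main}
Let $1<p\leq q<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $p\geq\frac65$ and $\gamma\geq\gamma_0(p)$, then $\ell^{q,p}H^3(F_3)=0$.
\item If $\gamma<\gamma_0(p)$, then $\ell^{q,p}H^3(F_3)\neq0$.
\item If $p<\frac98$, then $\ell^{q,p}H^3(F_3)\neq0$ in the larger range $\gamma<\frac{6}{27+8p}$.
\end{enumerate}
Moreover, $\ell^{q,p}H^4(F_3)=0$ if and only if $\ell^{p',q'}H^3(F_3)=0$, where primes denote conjugate exponents.
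\end{thm}

This determines the vanishing range for $p\geq\frac65$, boundary included. The range contains $(\frac12,\frac13)$ and $(\frac14,\frac1{36})$ but not their midpoint. By interpolation, no single linear homotopy can therefore produce all the valid Poincar\'e inequalities.

The dependence on $p$ persists in every rank.

\begin{thm}\label{rank}
Let $n\geq3$.
\begin{enumerate}[label=(\roman*)]
\item If $p=2$ and $\gamma>\frac{2}{n^2+1}$, then $\ell^{q,p}H^3(F_n)=0$.
\item If $p>\frac{n(n+1)}4$, then $\ell^{q,p}H^3(F_n)=0$ if and only if $\gamma\geq\frac2{n^2}$.
\end{enumerate}
Hence each gap in $(\frac2{n^2+1},\frac2{n^2})$ occurs both with vanishing and with nonvanishing cohomology.
\end{thm}

The Riemannian Hodge projections are bounded on $L^p$, $1<p<\infty$, on Euclidean spaces and, by M\"uller, Peloso and Ricci \cite{MPR}, on Heisenberg groups. This does not extend to two-step groups.

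\begin{thm}\label{hodge}
Give $F_3$ the left-invariant Riemannian metric defined in Section~\ref{sec:complex}. The orthogonal projection onto closed $3$-forms is bounded on $L^p$ only for $p=2$.
\end{thm}

We do not obtain a formula for arbitrary Carnot groups. Even for $F_3$, the exact range remains open when $1<p<\frac65$. Theorem~\ref{main}(iii) shows that it changes shape again there.

\subsection{Method}

On $F_3$, a closed $3$-form is described by two symmetric matrices $S$ and $T$, of weights $4$ and $5$. Finding a primitive amounts to integrating $S$ once and $T$ twice, which explains the numbers $\frac19$ and $\frac29$. Our main observation is that $S$ controls $\Box T$, where $\Box$ is the quadratic Casimir operator of the group. In exponential coordinates, $\Box$ is the constant coefficient ultrahyperbolic operator of signature $(3,3)$. At large scales, the Fourier transform of $T$ must then concentrate near a cone.

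The vanishing statement follows from estimates for this cone. The corner $(p,q)=(2,3)$ is the restriction theorem of Strichartz \cite{St}. The corner $p=\frac52$ is the exponent beyond which $\Box u=0$ has $L^p$ solutions. Conversely, every approximate solution of $\Box u=0$ produces a closed form with small $S$. Three families of such solutions give the nonvanishing statements.

\section{$\ell^{q,p}$ cohomology and a bilinear inequality}\label{sec:criterion}

In this section $G$ is any Carnot group, of dimension $m$, with dilations $\delta_R$. Forms have complex coefficients and are written in a left-invariant coframe. Let $\|\cdot\|_{h,p}$ be the norm of the Sobolev space $W^{h,p}$ defined by left-invariant derivatives, and let $W^{\infty,p}=\bigcap_hW^{h,p}$. The inclusion $W^{\infty,p}\subset W^{\infty,q}$ is continuous. The letter $h$ denotes a large integer, which may increase from line to line. Let $\Sch$ be the Schwartz space, and $\Sch_0$ the subspace of functions orthogonal to all polynomials.

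We use two results of \cite{PR}. By Theorem 3.3 there, for any large $h$ and $h'$, $\ell^{q,p}H^k(G)$ vanishes exactly when every closed $k$-form in $W^{h,p}$ has a primitive in $W^{h',q}$. By Proposition 7.1 there, $\Sch_0$ is dense in each $W^{h,p}$.

\begin{pro}\label{criterion}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\ell^{q,p}H^k(G)=0$.
\item For some $h$, all closed $k$-forms $\omega\in W^{\infty,p}$ and all Schwartz $(m-k)$-forms $\omega'$ satisfy
\begin{equation}\label{eq:bil}
\Bigl|\int_G\omega\wedge\omega'\Bigr|\lesssim\|\omega\|_{h,p}\,\|d\omega'\|_{h,q'} .
\end{equation}
\item The same holds for the forms $\omega=d\beta$ with $\beta\in\Sch_0$.
\end{enumerate}
\end{pro}

\begin{proof}
Under (i), the open mapping theorem gives primitives with $\|\phi\|_q\lesssim\|\omega\|_{h,p}$, and Stokes' formula gives (ii). Clearly (ii) implies (iii).

Let $Z$ be a nonzero central vector field, with flow $\tau_t$. If $\omega\in W^{\infty,p}$ is closed, then $\tau_t^*\omega-\omega=d\int_0^t\tau_s^*\iota_Z\omega\,ds$. Since $p>1$, the average of $\tau_t^*\omega$ over $[0,L]$ tends to $0$ in $W^{\infty,p}$ as $L\to\infty$. So $\omega$ lies in the closure of $dW^{\infty,p}$, which is the closure of $d\Sch_0$. Hence (iii) implies (ii).

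Assume (ii). Let $\mathcal M$ be the average of the pull-backs by right translations, against a smooth compactly supported probability density. It commutes with $d$, and it maps left-invariant derivatives of $L^r$ forms to $W^{\infty,r}$. Cartan's formula gives $1-\mathcal M=dH+Hd$, with $H$ bounded on every $W^{h,r}$. Let $\omega_0\in W^{h,p}$ be closed, and let $\omega=\mathcal M\omega_0$. By \eqref{eq:bil} and the Hahn--Banach theorem, $\omega=d\phi$, where $\phi$ is a finite sum of derivatives of $L^q$ forms. Then
\[
\omega_0=d(\mathcal M\phi+H\omega+H\omega_0),
\]
and this primitive belongs to $W^{h',q}$ if $h$ is large.
\end{proof}

For $\omega=d\beta$ with $\beta\in\Sch$, Stokes' formula exchanges the roles of $(\beta,p)$ and $(\omega',q')$ in \eqref{eq:bil}. This proves the next statement, and with it the last assertion of Theorem~\ref{main}.

\begin{cor}
$\ell^{q,p}H^k(G)=0$ if and only if $\ell^{p',q'}H^{m+1-k}(G)=0$.
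\end{cor}

We also need Rumin's contracted complex $(E_0,d_c)$, see \cite{Ru} and \cite[Sections 4 and 5]{PR}. Let $d_0$ be the algebraic part of $d$. Then $E_0=\ker d_0\cap\ker d_0^*$ has fibre $H^*(\mathfrak g)$ and is stable under the Hodge star. There is a projector $\Pi_E=1-dD-Dd$, where $D$ is a differential operator commuting with left translations and dilations. To a section of $E_0$ of a given weight, $\Pi_E$ adds terms of higher weight which are orthogonal to $E_0$. On such sections, $d\Pi_E=\Pi_Ed_c$.

On $\Sch_0$ there is a homotopy $K_c$ with $d_cK_c+K_cd_c=1$. Its component from weight $w$ to weight $w'$ is a left-invariant homogeneous pseudodifferential operator of order $w'-w$. Operators in this calculus preserve $\Sch_0$, and orders add under composition. Those of order $0$ are continuous on $L^p$ and on $W^{\infty,p}$. Those of order $-j$, with $0<j<Q$, map $L^p$ to $L^q$ when $\gamma=j/Q$. See \cite{CGGP,Fo}.

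For $\omega=d\beta$ with $\beta\in\Sch_0$, let $\omega_c$ be the orthogonal projection of $\Pi_E\omega$ on $E_0$. Then $\Pi_E\omega=\Pi_E\omega_c$ and $\omega=d(\Pi_EK_c\omega_c+D\omega)$. By Proposition~\ref{criterion} and integration by parts, $\ell^{q,p}H^k(G)$ vanishes as soon as these forms satisfy
\begin{equation}\label{eq:goal}
\|K_c\omega_c\|_q\lesssim\|\omega\|_{h,p}.
\end{equation}

\section{De Rham complex and Casimir operator on $F_3$}\label{sec:complex}

Write $F_3=\R^3\times\R^3$, with law $(x,z)(x',z')=(x+x',z+z'+\frac12x\times x')$. The left-invariant fields
\[
X_i=\partial_{x_i}+\tfrac12(x\times e_i)\cdot\partial_z,\qquad Z_i=\partial_{z_i}
\]
satisfy $[X_i,X_j]=\eps_{ijk}Z_k$, with summation over repeated indices. We declare them orthonormal. Set
\[
\Box=X\cdot Z=\partial_x\cdot\partial_z,\qquad \Delta=-X\cdot X .
\]
These operators are homogeneous, of orders $3$ and $2$. The right-invariant fields give the same operator $\Box$, so $\Box$ is bi-invariant. Therefore $\Box$ and the unitary group $e^{it\Box}$ commute with translations on both sides, and with group convolutions.

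For a column $t$ of three functions, define
\[
\curl t=X\times t,\qquad Pt=X(X\cdot t)-Z\times t .
\]
These operators act on matrices column by column.

\begin{lem}\label{curl}
$P\curl=\curl P=\Box$.
\end{lem}

\begin{proof}
The brackets give $X\times Xf=Zf$ and $X\cdot(X\times t)=Z\cdot t$. Since $Z$ is central,
\[
Z\times(X\times t)=X(Z\cdot t)-\Box t,\qquad X\times(Z\times t)=Z(X\cdot t)-\Box t .
\]
Substitute these identities in the definitions.
\end{proof}

Let $(\alpha_i,\theta_i)$ be the dual coframe. We omit wedge signs and put $\hat\alpha_i=\frac12\eps_{ijk}\alpha_j\alpha_k$ and $\hat\theta_i=\frac12\eps_{ijk}\theta_j\theta_k$. Then $d\alpha_i=0$ and $d\theta_i=-\hat\alpha_i$, whence
\begin{gather*}
d(\alpha_i\theta_j)=\delta_{ij}\alpha_{123},\qquad d\hat\theta_i=-\eps_{ijk}\hat\alpha_j\theta_k,\\
d(\hat\alpha_i\theta_j)=0,\qquad d(\alpha_i\hat\theta_j)=-\eps_{ijk}\alpha_{123}\theta_k,\qquad d\theta_{123}=-\hat\alpha_k\hat\theta_k .
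\end{gather*}
So $E_0^2$ consists of the forms $M_{ij}\alpha_i\theta_j$ with $\tr M=0$. The space $E_0^3$ consists of the forms $S_{ij}\hat\alpha_i\theta_j+T_{ij}\alpha_i\hat\theta_j$ with $S$ and $T$ symmetric. We write the latter as $(S,T)$.

\begin{pro}\label{key}
There is a left-invariant homogeneous differential operator $P_4$ of order $4$ with the following property. If
\[
\omega=S_{ij}\hat\alpha_i\theta_j+\widetilde T_{ij}\alpha_i\hat\theta_j+f\theta_{123}
\]
is closed, then the symmetric part $T$ of $\widetilde T$ satisfies $\Box T=P_4S$.
\end{pro}

\begin{proof}
The components of weights $5$ and $6$ of $d\omega=0$ read
\[
\eps_{ijk}\widetilde T_{ij}=X_iS_{ik},\qquad (\curl\widetilde T)_{il}+\eps_{kjl}Z_kS_{ij}=f\delta_{il}.
\]
The first equation expresses $\widetilde T-T$ by an operator of order $1$ in $S$. As $T$ is symmetric, $\curl T$ is traceless. The traceless part of the second equation then gives $\curl T=P_2S$, with $P_2$ homogeneous of order $2$. By Lemma~\ref{curl}, $P_4=PP_2$ works.
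\end{proof}

The other identity in Lemma~\ref{curl} produces closed forms.

\begin{pro}\label{forms}
For a symmetric matrix of functions $U$, set
\[
M=PU-\tfrac13\tr(PU)\,I,\qquad N_i=\tfrac12X_jM_{ij},\qquad \omega(U)=d(M_{ij}\alpha_i\theta_j+N_i\hat\theta_i).
\]
Then
\begin{equation}\label{eq:omega}
\omega(U)=(\Box U_{ij})\,\hat\alpha_i\theta_j+(X_iN_l-\eps_{kjl}Z_kM_{ij})\,\alpha_i\hat\theta_l+(Z\cdot N)\,\theta_{123}.
\end{equation}
If $U=u\,e_1\otimes e_1$, the coefficient of $\alpha_1\hat\theta_1$ is $\frac13X_1^4u$.
\end{pro}

\begin{proof}
The term of weight $3$ is $(\tr M)\alpha_{123}=0$. The coefficient of $\hat\alpha_l\theta_j$ is $(\curl M)_{lj}-\eps_{ilj}N_i$. Since
\[
\eps_{ilj}(\curl M)_{lj}=X_jM_{ij}-X_i\tr M=2N_i,
\]
this is the symmetric part of $\curl M$. The curl of a scalar matrix is antisymmetric, so this symmetric part is $\curl PU=\Box U$. The terms of weights $5$ and $6$ come from differentiating the coefficients. When $U=u\,e_1\otimes e_1$, the first row of $M$ is $(\frac23X_1^2u,0,0)$, and $N_1=\frac13X_1^3u$.
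\end{proof}

\section{Estimates for $\Box$}\label{sec:box}

This section is Euclidean. On $\R^6$, with points $y=(x,z)$, the symbol of $\Box$ is $-\xi\cdot\zeta$. The kernel of $e^{it\Box}$ is
\begin{equation}\label{eq:kernel}
(2\pi|t|)^{-3}e^{ix\cdot z/t}.
\end{equation}
The first lemma is the analytic interpolation argument of Strichartz \cite{St} and of Kenig, Ruiz and Sogge \cite{KRS}.

\begin{lem}\label{family}
Let $0<\sigma<3$ and $\frac1p=\frac12+\frac\sigma6$. The operators $(\eps-i\Box)^{-\sigma}$ are bounded from $L^p$ to $L^{p'}$, uniformly in $\eps>0$.
\end{lem}

\begin{proof}
For $\sigma=i\nu$ with $\nu$ real, the norm on $L^2$ is at most $e^{\pi|\nu|/2}$. For $\sigma=3+i\nu$, write
\[
(\eps-i\Box)^{-\sigma}=\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}e^{-\eps t}e^{it\Box}\,dt .
\]
The function $e^{-\eps t}$ is an average of indicators of intervals. By \eqref{eq:kernel}, a bound from $L^1$ to $L^\infty$ thus follows from
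\[
\Bigl|\int_{t_0}^{t_1}t^{i\nu-1}e^{ic/t}\,dt\Bigr|\lesssim|\nu|^{-1}+|\nu|,
\]
uniformly in $c\in\R$ and $0<t_0<t_1$. This is clear for $c=0$. Otherwise substitute $s=|c|/t$, use $e^{\pm is}=1+O(s)$ for $s\leq1$, and integrate by parts for $s\geq1$. Now apply Stein's interpolation theorem to $(\sigma-3)(\eps-i\Box)^{-\sigma}$.
\end{proof}

Take $\sigma=1$ and use $\eps|\eps-i\lambda|^{-2}=\re(\eps-i\lambda)^{-1}$. We obtain
\begin{equation}\label{eq:res}
\|(\eps\pm i\Box)^{-1}f\|_2\lesssim\eps^{-1/2}\|f\|_{3/2}.
\end{equation}
Duality and optimization in $\eps$ then give
\begin{equation}\label{eq:str}
\|f\|_3^2\lesssim\|f\|_2\,\|\Box f\|_2 .
\end{equation}

For $p>\frac{15}{11}$, the next lemma is contained in \cite{JKL}. To go further we use the vanishing of the Fourier transform of $\Box w$ on the cone, as Goldberg \cite{Go} did for the sphere.

\begin{lem}\label{sobolev}
Let $\frac65\leq p<\frac32$ and $\frac1r=\frac1p-\frac13$. Then $\|w\|_r\lesssim\|\Box w\|_p$ for $w\in\Sch$.
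\end{lem}

\begin{proof}
Let $\sigma=\frac6p-3\in(1,2]$ and $s=1-\frac\sigma2\in[0,\frac12)$. For $\lambda\neq0$, the function $\re(\eps-i\lambda)^{-\sigma}$ is bounded by $|\lambda|^{-\sigma}$ and tends to $\cos(\pi\sigma/2)|\lambda|^{-\sigma}$ as $\eps\to0$. The cosine is not zero. Apply Lemma~\ref{family} to $\langle(\eps-i\Box)^{-\sigma}\Box w,\Box w\rangle$. By dominated convergence,
\[
\||\Box|^sw\|_2\lesssim\|\Box w\|_p .
\]
If $s=0$, this is the claim. If $s>0$, then $\re(\eps-i\lambda)^{-2s}\geq0$. Lemma~\ref{family} with exponent $2s$ and Fatou's lemma give $\||\Box|^{-s}f\|_2\lesssim\|f\|_{r'}$, because $\frac1{r'}=\frac12+\frac s3$. Hence $|\langle w,f\rangle|\lesssim\|\Box w\|_p\|f\|_{r'}$.
\end{proof}

\begin{lem}\label{wave}
Let $s\mapsto k_s$ be a smooth map from $\R\setminus\{0\}$ to $\Sch$, with compact support. For $\tau\geq1$, let $K_\tau=\int e^{is\tau\Box}k_s\,ds$. Then
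\[
|K_\tau(y)|\lesssim\tau^{-3}\Bigl(1+\frac{|y|}\tau\Bigr)^{-10}\Bigl(1+\frac{|x\cdot z|}\tau\Bigr)^{-2},
\]
and $\|K_\tau\|_r\lesssim\tau^{5/r-3}$ for $1\leq r\leq\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:kernel},
\[
e^{it\Box}k(y)=(2\pi|t|)^{-3}e^{ix\cdot z/t}\int e^{-i(x\cdot z'+z\cdot x')/t}\,e^{ix'\cdot z'/t}k(y')\,dy' .
\]
Hence $e^{is\tau\Box}k_s(y)=\tau^{-3}e^{ix\cdot z/(s\tau)}a_\tau(s,y/\tau)$. Here $a_\tau(s,\cdot)$ and its derivatives in $s$ stay bounded in $\Sch$. Two integrations by parts in $s$ give the pointwise bound. Next,
\[
\int(1+|y|)^{-10}(1+\tau|x\cdot z|)^{-2}\,dy\lesssim\tau^{-1},
\]
as one sees by integrating first in the component of $z$ along $x$. So $\|K_\tau\|_1\lesssim\tau^2$ and $\|K_\tau\|_\infty\lesssim\tau^{-3}$. H\"older's inequality gives the rest.
\end{proof}

\section{Proof of Theorem~\ref{main}(i)}

We use standard facts on the sub-Laplacian. The kernel of $e^{-\Delta^2}$ is Schwartz \cite{Hu}. By the spectral multiplier theorem \cite{Ch}, the norms of $\Delta^{i\nu}$ on $L^r$ grow polynomially, and the Littlewood--Paley inequalities hold, for $1<r<\infty$.

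\begin{pro}\label{scalar}
Let $\frac65\leq p<\frac52$ and $\gamma=\gamma_0(p)$. Then, for $v\in\Sch_0$,
\[
\|v\|_q\lesssim\|\Delta v\|_{h,p}+\|\Box\Delta^{-1}v\|_{h,p}.
\]
\end{pro}

\begin{proof}
\emph{Case $\frac65\leq p<\frac32$.} Let $\frac1r=\frac1p-\frac13$, so that $\frac2q=\frac1p+\frac1r$. The three lines theorem and the bounds on $\Delta^{i\nu}$ give
\[
\|v\|_q^2\lesssim\|\Delta v\|_p\,\|\Delta^{-1}v\|_r .
\]
Apply Lemma~\ref{sobolev} to $w=\Delta^{-1}v$.

In the two remaining cases, we write
\[
v=\mathcal Rf,\qquad f=\Delta v-i\Box\Delta^{-1}v,\qquad \mathcal R=\Delta(\Delta^2-i\Box)^{-1},
\]
using the joint spectral calculus of $\Delta$ and $\Box$. We shall split $\mathcal R$ into a series. All bounds are uniform for the partial sums, which converge to $v$ in $L^2$ when applied to $f$.

\smallskip
\emph{Case $\frac32\leq p\leq2$.} Let $g=\sum g_j$ be the Littlewood--Paley decomposition of $g\in L^2$, where $\Delta\asymp2^j$ on $g_j$. Then
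\[
\|\mathcal Rg_j\|_2\lesssim2^{-j}\|g_j\|_2,\qquad\|\Box\mathcal Rg_j\|_2\lesssim2^j\|g_j\|_2 .
\]
By \eqref{eq:str} and the Littlewood--Paley inequality,
\[
\|\mathcal Rg\|_3^2\lesssim\sum_j\|\mathcal Rg_j\|_3^2\lesssim\|g\|_2^2 .
\]
The adjoint of $\mathcal R$ is obtained by changing $i$ to $-i$, and it obeys the same bound. So $\mathcal R$ also maps $L^{3/2}$ to $L^2$. The Riesz--Thorin theorem concludes this case.

\smallskip
\emph{Case $2<p<\frac52$.} Write
\[
\mathcal R=\int_0^\infty e^{it\Box}e^{-t\Delta^2}\Delta\,dt .
\]
Insert a smooth partition of unity $1=\chi_0(t)+\sum_{j\geq0}\chi(2^{-4j}t)$, where $\chi_0$ has bounded support and $\chi\in C_c^\infty(0,\infty)$.

Let $k$ be the kernel of $e^{-\Delta^2}$. A dilation conjugates $e^{it\Box}e^{-t\Delta^2}$ to convolution with $e^{it^{1/4}\Box}k$. For bounded $t$, this kernel stays bounded in $\Sch$. So the term containing $\chi_0$ contributes at most a constant times $\|\Delta f\|_q\lesssim\|f\|_{h,p}$.

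Let $\mathcal R_j$ be the term of index $j$, and let $R=2^j$. The dilation $\delta_R$ conjugates $\mathcal R_j$ to $R^2\mathcal T_R$, where
\[
\mathcal T_R=\int\chi(s)\,e^{isR\Box}\,\Delta e^{-s\Delta^2}\,ds .
\]
On $L^2$ we have $\|\mathcal T_R\|\lesssim1$, and an integration by parts gives $\|\Box\mathcal T_R\|\lesssim R^{-1}$. By \eqref{eq:str}, $\|\mathcal T_R\|_{2\to3}\lesssim R^{-1/2}$. Lemma~\ref{wave} applies to the convolution kernel of $\mathcal T_R$, and gives $\|\mathcal T_R\|_{r\to\infty}\lesssim R^{2-5/r}$ for $1\leq r\leq\infty$.

By interpolation, $\|\mathcal T_R\|_{1/a\to1/b}\lesssim R^{2-5a}$ for $(a,b)$ in the triangle with vertices $(0,0)$, $(1,0)$ and $(\frac12,\frac13)$. Undoing the dilation, we get on this triangle
\[
\|\mathcal R_j\|_{1/a\to1/b}\lesssim2^{j(4-14a+9b)}.
\]
The exponent vanishes on the open segment $J$ from $(\frac27,0)$ to $(\frac12,\frac13)$. This segment is interior to the triangle and contains $(\frac1p,\frac1q)$.

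We sum the pieces by Bourgain's argument \cite{Bo}. Let $(a,b)\in J$, and let $A,B$ be sets of finite positive measure. Replace $a$ with $a\pm\eta$, for a small $\eta>0$. For $|g|\leq1_A$ and $|g'|\leq1_B$ we obtain
\[
|\langle\mathcal R_jg,g'\rangle|\lesssim|A|^a|B|^{1-b}\min\bigl(2^{-14j}|A|,\,2^{14j}|A|^{-1}\bigr)^\eta .
\]
The sum over $j$ of the last factor is bounded independently of $A$. Thus $\sum\mathcal R_j$ has restricted weak type at every point of $J$. Both coordinates vary along $J$, and $b<a$. The Marcinkiewicz theorem therefore gives strong type on $J$.
\end{proof}

We can now prove Theorem~\ref{main}(i). For $p\geq\frac52$ it follows from \eqref{eq:PR}. Let $\frac65\leq p<\frac52$. Vanishing persists when $q$ increases, so we may assume that $\gamma=\gamma_0(p)$.

Let $\omega=d\beta$ with $\beta\in\Sch_0$, and write $\omega_c=(S,T)$. The closed form $\Pi_E\omega_c$ has the shape required in Proposition~\ref{key}, so $\Box T=P_4S$. Since $E_0^2$ has weight $3$,
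\begin{equation}\label{eq:K}
K_c\omega_c=K_1S+K_2T,
\end{equation}
where $K_j$ has order $-j$. As $\gamma\geq\frac19$, we have $\|K_1S\|_q\lesssim\|S\|_{h,p}$. For $v=K_2T$,
\[
\Delta v=(\Delta K_2)T,\qquad \Box\Delta^{-1}v=(\Delta^{-1}K_2P_4)S .
\]
Both operators in parentheses have order $0$. Proposition~\ref{scalar}, applied to each coefficient of $v$, yields \eqref{eq:goal}. \qed

\section{Nonvanishing results}\label{sec:non}

We prove parts (ii) and (iii) of Theorem~\ref{main}. Assume throughout this section that $\ell^{q,p}H^3(F_3)=0$.

\subsection{A scalar inequality}

\begin{lem}
For all $u,v\in\Sch$ and $R\geq1$,
\begin{equation}\label{eq:N}
\Bigl|\int v\,X_1^4u\Bigr|\lesssim R^{9\gamma-2}\bigl(\|u\|_{h,p}+R\|\Box u\|_{h,p}\bigr)\|v\|_{h,q'} .
\end{equation}
\end{lem}

\begin{proof}
Take
\[
\omega=\omega(u\,e_1\otimes e_1),\qquad\omega'=v\,\hat\alpha_1\theta_1+(X_1v)\,\alpha_2\hat\theta_3 .
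\]
The terms of weight $5$ in $d\omega'$ cancel, so $d\omega'$ has weight at least $6$. By Proposition~\ref{forms}, $\int\omega\wedge\omega'=\pm\frac13\int vX_1^4u$.

Pull both forms back by $\delta_{1/R}$. The integral does not change. The $W^{h,r}$ norm of a component of weight $w$ is multiplied by at most $R^{9/r-w}$. Hence
\begin{align*}
\|\delta_{1/R}^*\omega\|_{h,p}&\lesssim R^{9/p-5}\bigl(\|u\|_{h+5,p}+R\|\Box u\|_{h,p}\bigr),\\
\|d\delta_{1/R}^*\omega'\|_{h,q'}&\lesssim R^{9/q'-6}\|v\|_{h+2,q'} .
\end{align*}
Now apply \eqref{eq:bil}.
\end{proof}

\subsection{Functions spread along the centre}

Fix a real $\phi\in C_c^\infty(\R^6)$, not zero, and take $u=v=\phi(x,z/R)$. This is a Knapp type example. The left side of \eqref{eq:N} is asymptotic to $R^3\int|\partial_{x_1}^2\phi|^2$. The right side is $O(R^{9\gamma-2+3/p+3/q'})=O(R^{12\gamma+1})$. Therefore
\begin{equation}\label{eq:n1}
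\gamma\geq\tfrac16 .
\end{equation}

\subsection{Waves focusing at a point}\label{sec:focus}

Let $\phi$ be a Gaussian, and let $\chi\in C_c^\infty(\R)$ be real, even, and equal to $1$ near $0$. For $R$ a power of $2$, set
\[
u_R=\int\chi(t/R)\,e^{it\Box}\phi\,dt .
\]
We have
\[
u_{2\tau}-u_\tau=\tau\int\bigl(\chi(s/2)-\chi(s)\bigr)e^{is\tau\Box}\phi\,ds,\qquad
R\Box u_R=iR\int\chi'(s)\,e^{isR\Box}\phi\,ds .
\]
Left-invariant derivatives commute with $e^{it\Box}$. So Lemma~\ref{wave} gives
\[
\|u_R\|_{h,p}+R\|\Box u_R\|_{h,p}\lesssim\sum_{1\leq 2^j\leq R}2^{j(5/p-2)}\lesssim R^{\max(5/p-2,\,0)}\log(2R).
\]

Take $v=\phi$, and put $\psi=X_1^2\phi$. As $R\to\infty$,
\[
\int v\,X_1^4u_R=\int\chi(t/R)\langle e^{it\Box}\psi,\psi\rangle\,dt\longrightarrow c\int_{\xi\cdot\zeta=0}|\hat\psi|^2\,\frac{d\sigma}{|(\xi,\zeta)|},
\]
where $c>0$ and $\sigma$ is surface measure. The limit is positive, since $\hat\psi(\xi,0)=-\xi_1^2\hat\phi(\xi,0)$. Thus \eqref{eq:N} forces
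\[
9\gamma-2+\max\bigl(\tfrac5p-2,\,0\bigr)\geq0 .
\]
Together with \eqref{eq:n1}, this says that $\gamma\geq\gamma_0(p)$. Part (ii) is proved.

\subsection{Waves focusing on two skew lines}

Let $p\leq2$, and let $L$ be large. Fix nonzero functions $g\in C_c^\infty(\R)$ and $b\in C_c^\infty(\{1<\zeta_3<2\})$. Let $\chi_L$ be equal to $1$ on $[0,L]$ and supported in $[-1,L+1]$, with derivatives bounded independently of $L$. Set
\[
u(x,z)=\chi_L(x_3)\int e^{iz\cdot\zeta/L}\,g\Bigl(x_1+(L-x_3)\frac{\zeta_1}{\zeta_3}\Bigr)\,g\Bigl(x_2-x_3\frac{\zeta_2}{\zeta_3}\Bigr)\,b(\zeta)\,d\zeta .
\]
The operator $\zeta\cdot\partial_x$ kills the integrand. So $\Box u$ is given by the same formula, with $\chi_L$ replaced by $iL^{-1}\chi_L'$ and $b$ by $\zeta_3b$.

Put $m_1=1+|L-x_3|$ and $m_2=1+|x_3|$. On the support of $u$ we have $|x_1|\lesssim m_1$ and $|x_2|\lesssim m_2$. For fixed $x$, use the linear coordinates
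\[
(m_1\zeta_1+x_1\zeta_3,\ m_2\zeta_2-x_2\zeta_3,\ \zeta_3),
\]
whose Jacobian is $m_1m_2$. In these coordinates the amplitude ranges in a bounded subset of $C_c^\infty$. Hence the $L^r$ norm of the integral in the variable $z$ is $O(L^{3/r}(m_1m_2)^{1/r-1})$. In the variables $(x_1,x_2,z)$, it is
\[
O\bigl(L^{3/r}(m_1m_2)^{2/r-1}\bigr).
\]
Left-invariant derivatives obey the same bound. Indeed, they differentiate the amplitude in $x$, or multiply it by components of $\zeta/L$ or $x\times\zeta/L$, and $|x|\lesssim L$.

We have $m_1m_2\lesssim L^2$ on the support of $\chi_L$, and $m_1m_2\asymp L$ on that of $\chi_L'$. Therefore
\[
\|u\|_{h,p}\lesssim L^{8/p-2},\qquad\|\Box u\|_{h,p}\lesssim L^{5/p-2}.
\]
Let $v=\rho(x_3/L)\,\bar u$, where $\rho\geq0$ is a nonzero bump function supported in $[\frac13,\frac23]$. There $m_1m_2\asymp L^2$, so $\|v\|_{h,q'}\lesssim L^{8/q'-2}$.

On the amplitude, $X_1$ acts as $\partial_{x_1}+ic$, where $c=(x_3\zeta_2-x_2\zeta_3)/2L$ is bounded and independent of $x_1$. The norm $\|(\partial+ic)^2g\|_2$ is bounded below for bounded $c$. By Plancherel's formula in $z$,
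\[
\int v\,X_1^4u=\int\rho(x_3/L)\,|X_1^2u|^2\gtrsim L^4 .
\]
With $R=L^{3/p}$, inequality \eqref{eq:N} becomes $L^4\lesssim L^{3(9\gamma-2)/p+8\gamma+4}$. Hence $\gamma\geq6/(27+8p)$. This exceeds $\frac16$ exactly when $p<\frac98$, which proves (iii). \qed

\section{Free groups of higher rank}

We prove Theorem~\ref{rank}. Let $\mathfrak f_n$ be the Lie algebra of $F_n$. By \cite{Si}, $H^2(\mathfrak f_n)$ has weight $3$, and $H^3(\mathfrak f_n)$ is the sum of two irreducible $GL_n$-modules, of weights $4$ and $5$. We keep the notation $\omega_c=(S,T)$, and \eqref{eq:K} still holds. No $2$-form has weight $5$, so every $d_0$-closed $3$-form of weight $5$ lies in $E_0$.

\subsection{Proof of (i)}

Let $\omega=d\beta$ with $\beta\in\Sch_0$. The closed form $\Pi_E\omega$ has weight at least $4$, and its component of weight $4$ is $S$. Three independent horizontal vectors $Y_1,Y_2,Y_3$ generate a subgroup $F\simeq F_3$. Set
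\[
t=\Pi_E\omega\,(Y_1,[Y_3,Y_1],[Y_1,Y_2]).
\]
By Proposition~\ref{key}, $\Box t=P_4'S$ on each left coset of $F$, where both operators are tangent to $F$.

Let $\psi$ be a Schwartz function on such a coset, and let $R\geq1$. The operator $\Box$ is its own transpose and commutes with $P'_4$. Hence
\[
\int t\,\psi=\int t\,(1-iR\Box)^{-1}\psi-iR\int S\cdot(1-iR\Box)^{-1}(P_4')^{\top}\psi .
\]
Apply \eqref{eq:res} with $\eps=1/R$, then the Cauchy--Schwarz inequality on $F_n/F$. For a fixed Schwartz function $\psi$ on $F_n$, we get
\[
\Bigl|\int_{F_n}t\,\psi\Bigr|\lesssim R^{-1/2}\bigl(\|t\|_2+R\|S\|_2\bigr).
\]

Let now $\Delta$ be the sub-Laplacian of $F_n$, and let $\psi$ be its heat kernel at time $1$. Apply the last inequality to the pull-backs by $\delta_R$ of all left translates of $\omega$. Since $t$ and $S$ have weights $5$ and $4$, we obtain
\[
\|e^{-R^2\Delta}t\|_\infty\lesssim R^{-(Q+1)/2}\bigl(\|t\|_2+\|S\|_2\bigr).
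\]
Combining this with the $L^2$ bound gives $\|e^{-s\Delta}t\|_q\lesssim s^{-(Q+1)\gamma/2}\|\omega\|_{h,2}$ for $s\geq1$. For $s\leq1$, this norm is at most $\|t\|_q$. When $(Q+1)\gamma>2$, integration in $s$ yields
\begin{equation}\label{eq:t}
\|\Delta^{-1}t\|_q\lesssim\|\omega\|_{h,2}.
\end{equation}

Each triple $(Y_1,Y_2,Y_3)$ defines in this way a linear form on the weight $5$ part of $H^3(\mathfrak f_n)$. The common kernel of these forms is $GL_n$-invariant. It is a proper subspace, because $\mathfrak f_3$ is a retract of $\mathfrak f_n$. So it is zero. Consequently each coefficient of $T$ is a linear combination of finitely many functions $t$, plus an operator of order $1$ applied to $S$.

Insert this in \eqref{eq:K}. The terms in $S$ have order $-1$, and $\gamma\geq1/Q$. The other terms are controlled by \eqref{eq:t}, since $K_2\Delta$ has order $0$. This proves \eqref{eq:goal}. \qed

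\subsection{Proof of (ii)}

Vanishing for $\gamma\geq2/Q$ follows from \eqref{eq:PR}. For the converse, let $u_\infty=\lim u_R$, with $u_R$ as in Section~\ref{sec:focus}. Summing the pointwise bounds of Lemma~\ref{wave} shows that $u_\infty$ and all its left-invariant derivatives are $O((1+|y|)^{-2})$. Moreover $\Box u_\infty=0$ and $X_1^4u_\infty\neq0$. So $\omega_\infty=\omega(u_\infty\,e_1\otimes e_1)$ is a real closed form on $F_3$ of weight at least $5$, with a nonzero component of weight $5$.

View the centre of $F_n$ as the space of skew matrices. Each $3\times n$ matrix $A$ defines a graded homomorphism $\pi_A(x,z)=(Ax,AzA^\top)$ from $F_n$ to $F_3$. Set
\[
\Omega=\int\rho(A)\,\pi_A^*\omega_\infty\,dA,
\]
where $\rho$ is a smooth probability density supported near the standard projection. This form is closed and has weight at least $5$. If the support of $\rho$ is small, its component $\Omega_5$ of weight $5$ is not zero.

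Let $0<s<2$, and let $A$ be a standard Gaussian matrix with rows $a_1,a_2,a_3$. Then $\mathbb E|Ax|^{-s}\lesssim|x|^{-s}$. Given $a_1$, the pair $(a_2\cdot za_1,a_3\cdot za_1)$ is a planar Gaussian with standard deviation $|za_1|$. The largest singular value of $z$ has multiplicity at least $2$. Therefore
\[
\mathbb E|AzA^\top|^{-s}\lesssim\mathbb E|za_1|^{-s}\lesssim|z|^{-s}.
\]
The density $\rho$ is bounded by a multiple of the Gaussian density. So $\Omega$ and its left-invariant derivatives are $O((1+|y|)^{-s})$. As $\dim F_n=n(n+1)/2$, we get $\Omega\in W^{\infty,p}$ for $p>n(n+1)/4$.

The component $\Omega_5$ is $d_0$-closed, hence lies in $E_0$. Let $\omega'=\Pi_E(\chi\,{*\Omega_5})$, for a cut-off function $\chi\geq0$ with $\chi\Omega_5\neq0$. By counting weights, $\int\Omega\wedge\omega'=\int\chi|\Omega_5|^2>0$. The form $d\omega'$ has weight at least $Q-3$, because $E_0$ has weight $Q-3$ in codegree $2$. Pull both forms back by $\delta_{1/R}$. If the cohomology vanishes, \eqref{eq:bil} gives
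\[
1\lesssim R^{Q/p-5}\,R^{Q/q'-Q+3}=R^{Q\gamma-2}
\]
for all $R\geq1$. Hence $\gamma\geq2/Q$. \qed

\section{Failure of the Hodge decomposition}

We prove Theorem~\ref{hodge}. It rests on a theorem of Kenig and Tomas \cite{KT}, proved with Fefferman's Kakeya set argument: the function $(\tau+s^2+i)^{-1}$ is a Fourier multiplier of $L^p(\R^2)$ only for $p=2$.

Assume that the projection is bounded on $L^p$. Let $U,U'$ be symmetric matrices of Schwartz functions. The form $\omega(U)$ is closed, and $*\omega(U')$ is orthogonal to closed forms. So
\begin{equation}\label{eq:H}
\|\omega(U)\|_p\lesssim\|\omega(U)+{*\omega(U')}\|_p .
\end{equation}
Replace $U$ with $R^4U(x/R,z/R^3)$, and do the same for $U'$. In the rescaled variables,
\[
RX_i=\partial_{x_i}+\tfrac1{2R}(x\times e_i)\cdot\partial_z,\qquad R^3Z_i=\partial_{z_i}.
\]
By \eqref{eq:omega}, as $R\to\infty$, the coefficients of $\omega(U)$ converge in $\Sch$ to those of $(S,T)=(\Box U,\mathcal DU)$, where
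\[
(\mathcal DU)_{il}=\tfrac13\,\partial_{x_i}\partial_{x_l}\partial_{x_j}\partial_{x_k}U_{jk}.
\]
For a suitable orientation, the Hodge star maps $(S,T)$ to $(T,-S)$. Take $U=\Box W$ and $U'=\mathcal DW$. In the limit, \eqref{eq:H} becomes
\[
\|\Box^2W\|_p+\|\Box\mathcal DW\|_p\lesssim\|(\Box^2+\mathcal D^2)W\|_p .
\]

Let $\hat w\in C_c^\infty(\{\xi\neq0\})$, and define $W$ by $\widehat W_{jk}=\xi_j\xi_k|\xi|^{-2}\hat w$. Then $\mathcal DW=BW$, where $B$ is the scalar multiplier $\frac13|\xi|^4$. The Riesz transforms in $x$ are bounded on $L^p$, and $\tr W=w$. Hence
\[
\|\Box^2w\|_p+\|\Box Bw\|_p+\|B^2w\|_p\lesssim\|(\Box^2+B^2)w\|_p .
\]
The functions $(\Box^2+B^2)w$ are dense in $L^p$. It follows that the symbol of $B(\Box+iB)^{-1}$, namely
\[
\frac{|\xi|^4}{-3\,\xi\cdot\zeta+i|\xi|^4},
\]
is a multiplier of $L^p(\R^6)$. It is continuous near the plane
\[
\xi=(1,\eta s,0),\qquad\zeta=-\tfrac13(\tau,s/\eta,0),\qquad(\tau,s)\in\R^2,
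\]
for each $\eta>0$. By de Leeuw's theorem \cite{dL}, its restrictions to these planes are multipliers of $L^p(\R^2)$, with norms bounded independently of $\eta$. As $\eta\to0$, they converge boundedly to $(\tau+s^2+i)^{-1}$. Therefore $p=2$. \qed

\end{document}
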